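\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\IH{{\mathbb H}}
\newcommand\cC{{\mathcal C}}
\newcommand\cP{{\mathcal P}}
\newcommand{\Ti}{\Theta}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\la{\lambda}
\newcommand\ssm{\smallsetminus}
\newcommand\noin{\noindent}
\newcommand\ov{\overline}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{\mathrm{H}}

\begin{document}

\title{Double theta polynomials and partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Tamvakis and Wilson which
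describes the torus-equivariant cohomology of symplectic Grassmannians
in terms of double theta polynomials. At a torus-fixed point, the
raising operator expression which defines these polynomials can be
evaluated by partial fractions, one variable at a time, and the answer
identifies them with the Schubert classes. The basis theorem and the
presentation of the ring then follow by counting generators.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $n\geq k\geq 0$ be integers, put $m:=n-k$, and let
$\IG=\IG(n-k,2n)$ be the variety of isotropic $m$-planes in the
symplectic vector space $\C^{2n}$. The Schubert classes on $\IG$ are
given by the theta polynomials of Buch, Kresch, and Tamvakis
\cite{BKT2}. Wilson \cite{W} defined a double version of these
polynomials and conjectured that it plays the same role in equivariant
cohomology. Ikeda and Matsumura \cite{IM} proved her conjecture, and
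Tamvakis and Wilson \cite[Thm.\ 1]{TW} completed it to a description
of the equivariant cohomology ring by generators and relations. Our
purpose is to derive the whole of this last theorem directly from the
definitions.

Let $c=(c_1,c_2,\ldots)$ and $t=(t_1,t_2,\ldots)$ be commuting
variables, with $\deg c_p=p$ and $\deg t_i=1$, and set
$c(z):=1+c_1z+c_2z^2+\cdots$. For $p,r\in\Z$, let $c^r_p$ be the
coefficient of $z^p$ in the power series
\[
c^r(z):=\begin{cases}
c(z)\prod_{i=1}^{r}(1+t_iz)^{-1} & \text{if $r\geq 0$},\\
c(z)\prod_{i=1}^{-r}(1-t_iz) & \text{if $r<0$}.
\end{cases}
\]
For $i<j$, the operator $R_{ij}$ adds $1$ to the $i$-th term of an
integer sequence and subtracts $1$ from the $j$-th term. We write
$c^\be_\al:=\prod_i c^{\be_i}_{\al_i}$, and
$R\,c^\be_\al:=c^\be_{R\al}$ for each monomial $R$ in the $R_{ij}$.

A partition $\la$ is {\em $k$-strict} if it has no repeated part
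exceeding $k$. Its weight is $|\la|:=\sum_i\la_i$, and we put
\begin{gather*}
\cC(\la):=\{(i,j)\ |\ 1\leq i<j,\ \ \la_i+\la_j>2k+j-i\},\\
\be_j(\la):=k+1-\la_j+\#\{i<j\ |\ (i,j)\notin\cC(\la)\}
\qquad (j\geq 1).
\end{gather*}

\begin{defn}[\cite{W, TW}]
The {\em double theta polynomial} of a $k$-strict partition $\la$ is
\[
\Ti_\la=\Ti_\la(c\,|\,t):=\prod_{i<j}(1-R_{ij})
\prod_{(i,j)\in\cC(\la)}(1+R_{ij})^{-1}\,c^{\be(\la)}_\la .
\]
\end{defn}

Let $F_i$ be the span of the first $i$ vectors of a symplectic basis
$e_1,\ldots,e_{2n}$, in which $e_i$ pairs with $e_{2n+1-i}$. Denote by
$B_n$ and $T_n$ the groups of upper triangular and of diagonal
matrices in $\Sp_{2n}(\C)$, and by $\cP(k,n)$ the set of $k$-strict
partitions with $\la_1\leq n+k$ and $\la_{m+1}=0$. The Schubert
variety indexed by $\la\in\cP(k,n)$ is
\begin{equation}
\label{Xlam}
X_\la:=\{\Sigma\in\IG\ |\ \dim(\Sigma\cap F_{n+\be_j(\la)})\geq j
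\ \text{ for } 1\leq j\leq m\}.
\end{equation}
We write $[X_\la]^{T_n}$ for its class in $H_n:=\HH^*_{T_n}(\IG,\Z)$,
and agree that $[X_\la]^{T_n}=0$ when $\la\notin\cP(k,n)$. The ring
$H_n$, graded by half the cohomological degree, is a $\Z[t]$-algebra
in which $t_i$ acts as $-c_1^T(F_{n+1-i}/F_{n-i})$ for $i\leq n$ and
as zero for $i>n$. As $n$ grows, these rings form an inverse system
(see \S\ref{stable}). The {\em stable equivariant cohomology ring}
$\IH_T(\IG_k)$ is the $\Z[t]$-span of the classes
$\sigma_\la:=([X_\la]^{T_n})_n$ in its graded inverse limit.

Finally, let $C^{(k)}$ be the quotient of $\Z[c]$ by the relations
\begin{equation}
\label{relations}
c_p^2+2\sum_{i=1}^p(-1)^ic_{p+i}c_{p-i}=0 \qquad (p>k),
\end{equation}
which say that $c(z)c(-z)$ is a polynomial of degree at most $2k$.

\begin{thm}[\cite{TW}]
\label{mainthm}
{\em (a)} The $\Ti_\la$, for $\la$ $k$-strict, are a $\Z[t]$-basis of
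$C^{(k)}[t]$, and the assignment $\Ti_\la\mapsto\sigma_\la$ defines an
isomorphism $\pi:C^{(k)}[t]\to\IH_T(\IG_k)$ of graded
$\Z[t]$-algebras.

\smallskip
\noin
{\em (b)} The induced homomorphism $\pi_n:C^{(k)}[t]\to H_n$ is
onto. It sends $\Ti_\la$ to $[X_\la]^{T_n}$ for $\la\in\cP(k,n)$, and
to zero for all other $k$-strict $\la$.

\smallskip
\noin
{\em (c)} The kernel of $\pi_n$ is generated by the scalars $t_i$ for
$i>n$ and the polynomials
\begin{equation}
\label{rels}
\Ti_p \ \ (p>n+k) \qquad\text{and}\qquad
\Ti_{(1^p)} \ \ (n-k<p\leq n+k).
\end{equation}
\end{thm}

We have spelled out two conventions which are implicit in
\cite{TW}. First, the $t_i$ with $i>n$ are set equal to zero in the
presentation; we show in \S\ref{pres} that the quotient by
(\ref{rels}) alone is $H_n[t_{n+1},t_{n+2},\ldots]$. Second, the
scalars in the stable ring are polynomials, whereas the full inverse
limit also contains series such as $t_1+t_2+\cdots$; that larger ring
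is treated in \S\ref{stable}.

The proofs of (b) in \cite{IM, TW} rest on the compatibility of the
$\Ti_\la$ with divided difference operators, which is checked case by
case. This is combined with the theory of double Schubert polynomials
\cite{IMN} in the first paper, and with a previously known Pfaffian
formula for the class of a point in the second. The shortest earlier
proof that we know of the formula for $[X_\la]^{T_n}$ is due to
Anderson and Fulton \cite{AF1}; see also Hudson, Ikeda, Matsumura, and
Naruse \cite{HIMN}. Following Kazarian \cite{Ka}, these authors cut
out a birational model of $X_\la$ by successive zero loci in a tower
of projective bundles, compute its class, and push the result forward.
For $k>0$ such models can be singular, and their irreducibility and
dimension are examined in \cite[\S 2]{D}. That method covers many more
degeneracy loci than are considered here, but is not concerned with
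the presentation. For the remaining assertions of Theorem
\ref{mainthm}, the argument of \cite{TW} quotes a basis theorem from
\cite{BKT2}, a vanishing theorem from \cite{IMN}, and the presentation
of $\HH^*(\IG,\Z)$ from \cite{BKT1}, which in turn is proved using the
Pieri rule.

We will need none of these tools or results. Our proof comes down to
one cancellation. At a fixed point, $c^r(z)$ becomes a rational
function with simple poles. If we expand it in partial fractions, then
each factor $1-R_{ij}$ in the definition of $\Ti_\la$ deletes a pole
from the $j$-th series, and each factor $(1+R_{ij})^{-1}$ deletes a
zero. At a fixed point outside $X_\la$ the poles run out, and the
answer is $0$. At the fixed point in the open cell of $X_\la$, exactly
one pole is left at each step, and the surviving zeros list the normal
weights. These two properties characterize $[X_\la]^{T_n}$. The only
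outside inputs are the Jacobi--Trudi identities and the general facts
on Schubert cells and equivariant classes listed in \S\ref{geomap}.

Several ingredients are borrowed. Recognizing a Schubert class by its
restrictions to fixed points is a standard method \cite{KT, FR}, whose
algebraic counterpart is Okounkov's vanishing theorem \cite{O}. For
$k=0$ the required vanishing is due to Ivanov \cite{Iv}, and was
connected to geometry by Ikeda \cite{Ik}. For partitions with all
parts at most $k$ it is due to Wilson \cite[\S 5.8]{W}, as reported in
\cite{IM}. The use of partial fractions to relate raising operator
formulas to sums of rational functions goes back to the theory of
Hall--Littlewood polynomials \cite[III.2]{M}; see \cite{N, NN} for
generalizations. The principle that raising an index amounts to
multiplying by a Chern root is also central to \cite{Ka, AF1}. What we
add is the cancellation for an arbitrary set $\cC(\la)$ (Theorem
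\ref{locthm}), and the counting arguments which then give parts (a)
and (c).

Section \ref{prelim} collects three elementary lemmas. In Section
\ref{loc} we evaluate the double theta polynomials at the fixed
points, and in Section \ref{proofsec} we deduce Theorem \ref{mainthm}.

\section{Preliminary results}
\label{prelim}

The first lemma belongs to the known dictionary between $k$-strict
partitions and index sets \cite[\S 4]{BKT1}; we supply a proof. Given
$\la$, let $r_j:=\#\{i\ |\ (i,j)\in\cC(\la)\}$, so that
\begin{equation}
\label{betaeq}
\be_j(\la)=k+j-\la_j-r_j.
\end{equation}

\begin{lemma}
\label{betalem}
Let $\la$ be a $k$-strict partition and $\be:=\be(\la)$.

\smallskip
\noin
{\em (a)} The sequence $\be$ is strictly increasing. For $i<j$, we
have $\be_i+\be_j<1$ if $(i,j)\in\cC(\la)$, and $\be_i+\be_j>1$ if
$(i,j)\notin\cC(\la)$.

\smallskip
\noin
{\em (b)} If $\la\in\cP(k,n)$, then $\be_1>-n$ and $\be_j=k+j$ for all
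$j>m$. If $\la\notin\cP(k,n)$, then $\be_1\leq -n$ or
$\be_{m+1}\leq n$.
\end{lemma}
\begin{proof}
If $(i,j)\in\cC(\la)$, then $\la_i>k$; when $i>1$ this forces
$\la_{i-1}>\la_i$, and hence $(i-1,j)\in\cC(\la)$. Thus
$(i,j)\in\cC(\la)$ if and only if $i\leq r_j$. As long as $\la_j>k$,
we have $r_j=j-1$, and the numbers $\be_j=k+1-\la_j\leq 0$ increase
strictly. Once $\la_j\leq k$, we have $\be_j\geq 1$ and
$r_{j+1}\leq r_j$, so $\be_{j+1}>\be_j$ by (\ref{betaeq}).

Now let $i<j$. If $\la_i\leq k$, then $(i,j)\notin\cC(\la)$ and
$\be_i,\be_j\geq 1$. If $\la_i>k$, then
\[
\be_i+\be_j-1=(2k+j-i-\la_i-\la_j)+(i-r_j).
\]
The two summands are respectively $<0$ and $\leq 0$ when
$(i,j)\in\cC(\la)$, and $\geq 0$ and $>0$ otherwise. This proves (a).

For (b), note that $\be_1>-n$ is equivalent to $\la_1\leq n+k$. If
$\la\in\cP(k,n)$ and $j>m$, then $\la_j=0$ and $(1,j)\notin\cC(\la)$,
so $r_j=0$ and $\be_j=k+j$. If $\la_{m+1}>0$, then (\ref{betaeq})
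gives $\be_{m+1}\leq n$.
\end{proof}

For $a\in\Z$, put $\ov{a}:=1-a$. Define pairwise distinct elements
$y_a\in\Z[t]$ by $y_a:=t_a$ for $a\geq 1$ and $y_{\ov a}:=-y_a$. With
this notation,
\begin{equation}
\label{shift}
c^{r-1}(z)=(1+y_rz)\,c^r(z)\qquad\text{for all } r\in\Z.
\end{equation}
For finite sets $N,D\subset\Z$ and $a\in D$, set
\[
f_{N,D}(z):=\frac{\prod_{b\in N}(1+y_bz)}{\prod_{b\in D}(1+y_bz)}
\qquad\text{and}\qquad
w(a;N,D):=\frac{\prod_{b\in N}(y_b-y_a)}
{\prod_{b\in D\ssm\{a\}}(y_b-y_a)}.
\]

\begin{lemma}
\label{pflem}
Let $p:=|N|-|D|+1$. For any polynomial $g$, the coefficient of $z^p$
in the Laurent series $f_{N,D}(z)\,g(1/z)$ equals
$\sum_{a\in D}w(a;N,D)\,g(-y_a)$.
\end{lemma}
\begin{proof}
Put $z=1/x$. We want the coefficient of $x^{-1}$ in the expansion at
infinity of
\[
x^{p-1}f_{N,D}(1/x)\,g(x)=
\frac{g(x)\prod_{b\in N}(x+y_b)}{\prod_{b\in D}(x+y_b)}.
\]
By partial fractions, this function differs from
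$\sum_{a\in D}w(a;N,D)\,g(-y_a)/(x+y_a)$ by a polynomial in $x$.
\end{proof}

The last lemma is the usual straightening argument
(cf.\ \cite[III.8]{M}).

\begin{lemma}
\label{strlem}
Let $u(z)=1+u_1z+u_2z^2+\cdots$ have coefficients in a commutative
ring with a subring $K$, and let $\kappa\geq 0$. Suppose that the
coefficient of $z^{2p}$ in $u(z)u(-z)$ lies in $K$ for all $p>\kappa$.
Then every monomial $u_\nu:=\prod_iu_{\nu_i}$ is a $K$-linear
combination of the $u_\la$ with $\la$ $\kappa$-strict and
$|\la|\leq|\nu|$.
\end{lemma}
\begin{proof}
For $p>\kappa$ we have $u_p^2\in K+\sum_{i=1}^p\Z\,u_{p+i}u_{p-i}$. If
such a part $p$ is repeated in $\nu$, we can therefore rewrite $u_\nu$
using partitions of smaller weight, and partitions of the same weight
with a larger sum of squares of parts. Since that sum is at most
$|\nu|^2$, the process ends.
\end{proof}

\section{The localization formula for double theta polynomials}
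\label{loc}

This section is purely algebraic, and $n$ plays no role in it. Fix a
$k$-strict partition $\mu$ and let $A_\mu:=\{\be_j(\mu)\ |\ j\geq 1\}$.
By Lemma \ref{betalem}, the set $A_\mu$ never contains both $a$ and
$\ov a$, and $\be_j(\mu)=k+j$ for large $j$. Hence, for each $r\in\Z$,
the sets
\[
N(r):=\{b>r\ |\ b\notin A_\mu\}\qquad\text{and}\qquad
D(r):=\{a\leq r\ |\ a\in A_\mu\}
\]
are finite. Let $\xi\mapsto\xi|_\mu$ be the $\Z[t]$-algebra
homomorphism $\Z[c,t]\to\Z[t]$ which sends $c(z)$ to
$f_{N(0),D(0)}(z)$; this is a form of the localization map of
\cite[\S 6.1]{IMN}. For every $r\in\Z$, we have
\begin{equation}
\label{cr}
c^r(z)|_\mu=f_{N(r),D(r)}(z)\qquad\text{and}\qquad
|N(r)|-|D(r)|=k-r.
\end{equation}
Indeed, the passage from $r$ to $r-1$ either adds $r$ to $N(r)$ or
removes $r$ from $D(r)$. So the first equality follows from
(\ref{shift}), and the second from the case of large $r$, where $N(r)$
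is empty and $|D(r)|=r-k$.

Let $\la$ be another $k$-strict partition, with $\be:=\be(\la)$. We
call a sequence $(a_1,\ldots,a_\ell)$ {\em admissible} if its terms
are distinct elements of $A_\mu$ and $a_j\leq\be_j$ for each $j$. For
such a sequence, define
\[
N_j:=N(\be_j)\ssm\{\ov{a}_i\ |\ (i,j)\in\cC(\la)\}
\qquad\text{and}\qquad
D_j:=D(\be_j)\ssm\{a_1,\ldots,a_{j-1}\}.
\]
These sets depend only on $a_1,\ldots,a_{j-1}$, and $D_j$ is the set
of possible choices for $a_j$.

\begin{thm}
\label{locthm}
For any $\ell$ such that $\la_{\ell+1}=0$, we have
\[
\Ti_\la|_\mu=\sum_{(a_1,\ldots,a_\ell)}\ \prod_{j=1}^{\ell}
w(a_j;N_j,D_j),
\]
summed over all admissible sequences of length $\ell$.
\end{thm}
\begin{proof}
Put $\varphi_{ij}(u):=(1-u)/(1+u)$ if $(i,j)\in\cC(\la)$, and
$\varphi_{ij}(u):=1-u$ otherwise. A monomial $R$ which involves an
index greater than $\ell$ contributes nothing to $\Ti_\la$, because
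$R\la$ is negative at the largest such index. Moreover, applying
$R_{ij}$ to the coefficients of a series in $z_1,\ldots,z_\ell$
amounts to multiplying the series by $z_j/z_i$. Therefore
$\Ti_\la|_\mu$ is the coefficient of
$z_1^{\la_1}\cdots z_\ell^{\la_\ell}$ in
\[
\prod_{q=1}^\ell\Big(c^{\be_q}(z_q)|_\mu\,
\prod_{i<q}\varphi_{iq}(z_q/z_i)\Big),
\]
where each factor is expanded as a power series in its argument.

We extract this coefficient one variable at a time. We claim that, for
$1\leq j\leq\ell+1$, the coefficient of
$z_1^{\la_1}\cdots z_{j-1}^{\la_{j-1}}$ is the sum over all admissible
$(a_1,\ldots,a_{j-1})$ of
\begin{equation}
\label{stage}
\prod_{i<j}w(a_i;N_i,D_i)\cdot
\prod_{q=j}^\ell\Big(c^{\be_q}(z_q)|_\mu\,
\prod_{i<j}\varphi_{iq}(-y_{a_i}z_q)
\prod_{j\leq i<q}\varphi_{iq}(z_q/z_i)\Big).
\end{equation}
The case $j=1$ is trivial, and the case $j=\ell+1$ is the theorem.
Assume the claim for some $j\leq\ell$. By (\ref{cr}), the factor with
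$q=j$ in (\ref{stage}) is
\begin{equation}
\label{key}
f_{N(\be_j),D(\be_j)}(z_j)\cdot
\frac{\prod_{i<j}(1+y_{a_i}z_j)}
{\prod_{i\,:\,(i,j)\in\cC(\la)}(1+y_{\ov{a}_i}z_j)}.
\end{equation}
We now apply Lemma \ref{betalem}(a). For every $i<j$ we have
$a_i\leq\be_i<\be_j$, so $a_i\in D(\be_j)$. If $(i,j)\in\cC(\la)$,
then $\ov{a}_i\geq 1-\be_i>\be_j$ and $\ov{a}_i\notin A_\mu$, so
$\ov{a}_i\in N(\be_j)$. As the $a_i$ are distinct, every factor of the
fraction in (\ref{key}) cancels, and what remains is
$f_{N_j,D_j}(z_j)$. Equations (\ref{cr}) and (\ref{betaeq}) give
\[
|N_j|-|D_j|+1=(k-\be_j)-r_j+(j-1)+1=\la_j.
\]
In the product of the factors with $q>j$, the coefficient of any
Laurent monomial in $z_{j+1},\ldots,z_\ell$ is a polynomial in
$1/z_j$. By Lemma \ref{pflem}, we thus obtain the coefficient of
$z_j^{\la_j}$ by substituting $-y_{a_j}$ for $1/z_j$ in these factors,
multiplying by $w(a_j;N_j,D_j)$, and summing over $a_j\in D_j$. This
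is the claim for $j+1$.
\end{proof}

\begin{cor}
\label{vancor}
{\em (a)} If $\be_j(\mu)>\be_j(\la)$ for some $j$, then
$\Ti_\la|_\mu=0$.

\smallskip
\noin
{\em (b)} If $\la_{\ell+1}=0$ and $\be=\be(\la)$, then
\begin{equation}
\label{diag}
\Ti_\la|_\la=\prod_{j=1}^{\ell}\,\prod_b\,(y_b-y_{\be_j}),
\end{equation}
where $b$ runs over the integers $b>\be_j$ which are not in
$A_\la\cup\{\ov{\be}_1,\ldots,\ov{\be}_{j-1}\}$.
\end{cor}
\begin{proof}
In case (a), take $\ell\geq j$. Fewer than $j$ elements of $A_\mu$ are
at most $\be_j(\la)$, so no sequence is admissible. In case (b), the
only admissible sequence is $a_j=\be_j$, and then $D_j=\{\be_j\}$. The
stated range for $b$ is $N_j$, since $\ov{\be}_i<\be_j$ for those
$i<j$ with $(i,j)\notin\cC(\la)$.
\end{proof}

\begin{example}
Take $k=1$ and $\la=\mu=(3,1)$. Then $\cC(\la)=\{(1,2)\}$,
$\be=(-1,1,4,5,\ldots)$, and $\Ti_\la=c_3^{-1}c_1^1-2c_4^{-1}$. The
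two series involved are
\[
c^{-1}(z)|_\la=\frac{(1-t_1z)(1+t_2z)(1+t_3z)}{1-t_2z},\qquad
c^{1}(z)|_\la=\frac{(1+t_2z)(1+t_3z)}{(1-t_2z)(1+t_1z)}.
\]
The single pole of the first series contributes
$2t_2(t_2-t_1)(t_2+t_3)$, and multiplies the second series by
$(1-t_2z)/(1+t_2z)$. This leaves $(1+t_3z)/(1+t_1z)$, and so
\[
\Ti_\la|_\la=2t_2(t_2-t_1)(t_2+t_3)(t_3-t_1).
\]
\end{example}

\section{The proof of Theorem \ref{mainthm}}
\label{proofsec}

\subsection{Fixed points and the geometrization map}
\label{geomap}

Write $v_a:=e_{n+a}$ for $-n<a\leq n$. Then $v_a$ pairs with
$v_{\ov a}$ and has $T_n$-weight $y_a$. We use the following standard
facts; see \cite[\S 4]{BKT1} for the first and \cite{AF2} for the
others.

\medskip
\noin
(i) The variety $\IG$ has $2^m\binom{n}{k}$ torus-fixed points, namely
the subspaces
$\Sigma_\mu:=\langle v_{\be_1(\mu)},\ldots,v_{\be_m(\mu)}\rangle$ for
$\mu\in\cP(k,n)$. Their $B_n$-orbits form a cell decomposition of
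$\IG$. The orbit of $\Sigma_\mu$ has codimension $|\mu|$ and closure
$X_\mu$.

\smallskip
\noin
(ii) The classes $[X_\mu]^{T_n}$ of the cell closures are a
$\Z[t_1,\ldots,t_n]$-basis of $H_n$.

\smallskip
\noin
(iii) The class of a $T_n$-stable subvariety $X$ restricts to zero at
a fixed point outside $X$, and to the product of the weights of the
normal space at a fixed point where $X$ is smooth.

\medskip
It is convenient to keep all the variables $t_i$, so we work in the
free $\Z[t]$-module $\wt{H}_n:=H_n[t_{n+1},t_{n+2},\ldots]$. Let $E$
be the trivial bundle on $\IG$ with fiber $\C^{2n}$, and $E'\subset E$
the tautological subbundle. As in \cite{TW}, we send $c_p$ to the
equivariant Chern class $c_p^T(E-E'-F_n)$. The symplectic form gives
$E^*\cong E$, $F_n^*\cong E/F_n$, and $(E')^*\cong E/(E')^\perp$.
Hence $c(z)c(-z)$ goes to the Chern polynomial of $(E')^\perp/E'$, a
bundle of rank $2k$. The relations (\ref{relations}) are therefore
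respected, and we obtain a homomorphism of graded $\Z[t]$-algebras
\[
\wt{\pi}_n:C^{(k)}[t]\to\wt{H}_n.
\]
Define $\pi_n$ by following $\wt{\pi}_n$ with the substitution $t_i=0$
for $i>n$.

For $\mu\in\cP(k,n)$, the restriction of $\wt{\pi}_n(c(z))$ to
$\Sigma_\mu$ is
\[
\prod_{b=1}^n(1+y_bz)\Big/\prod_{j=1}^m(1+y_{\be_j(\mu)}z),
\]
which equals $c(z)|_\mu$ by Lemma \ref{betalem}. It follows that
$\wt{\pi}_n(\Ti_\la)$ restricts to $\Ti_\la|_\mu$ at $\Sigma_\mu$.

\begin{lemma}
\label{normlem}
For $\la\in\cP(k,n)$, the restriction of $[X_\la]^{T_n}$ to
$\Sigma_\la$ is the product {\em (\ref{diag})} with $\ell=m$. In
particular, it is not zero.
\end{lemma}
\begin{proof}
The tangent space to $\IG$ at $\Sigma=\Sigma_\la$ is the kernel of the
surjection $\Hom(\Sigma,\C^{2n}/\Sigma)\to\wedge^2\Sigma^*$ induced by
the symplectic form. The target has weights $y_{\ov{\be}_i}-y_{\be_j}$
for $i<j\leq m$. So the tangent weights are the roots $y_b-y_{\be_j}$
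with $j\leq m$, $-n<b\leq n$, and
$b\notin A_\la\cup\{\ov{\be}_1,\ldots,\ov{\be}_{j-1}\}$. The tangent
space is a quotient of $\mathrm{Lie}(\Sp_{2n})$, whose root spaces are
lines, and the subspace tangent to the cell is the image of
$\mathrm{Lie}(B_n)$. Since $y_b-y_a$ is a root of $B_n$ exactly when
$b<a$, the normal weights are those with $b>\be_j$. The condition
$b\leq n$ is implied by $b\notin A_\la$, and we conclude by (iii).
\end{proof}

\subsection{The Giambelli formula}

Part (b) of Theorem \ref{mainthm} follows from (ii) and the next
result.

\begin{prop}
\label{giam}
For every $k$-strict partition $\la$, we have
$\wt{\pi}_n(\Ti_\la)=[X_\la]^{T_n}$.
\end{prop}
\begin{proof}
Let $\delta$ be the difference of the two sides. We claim that
$\delta$ restricts to zero at $\Sigma_\mu$ for each $\mu\in\cP(k,n)$
with $|\mu|\leq|\la|$. For $\mu=\la$, this holds by Corollary
\ref{vancor}(b) and Lemma \ref{normlem}.

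Suppose that $\mu\neq\la$. If $\la\in\cP(k,n)$, then
$\Sigma_\mu\notin X_\la$, because the cells in the boundary of $X_\la$
have codimension greater than $|\la|$. By (\ref{Xlam}), this means
that $\be_j(\mu)>\be_j(\la)$ for some $j$. If $\la\notin\cP(k,n)$, the
same inequality holds for $j=1$ or $j=m+1$, by Lemma \ref{betalem}(b).
In either case $[X_\la]^{T_n}$ vanishes at $\Sigma_\mu$, and so does
$\wt{\pi}_n(\Ti_\la)$, by Corollary \ref{vancor}(a). The claim is
proved.

Since $\delta$ has degree $|\la|$, we may write
$\delta=\sum_{|\mu|\leq|\la|}\gamma_\mu[X_\mu]^{T_n}$, with
$\mu\in\cP(k,n)$ and $\gamma_\mu\in\Z[t]$. If $\delta\neq 0$, choose
$\mu$ of least weight with $\gamma_\mu\neq 0$. All the other terms
vanish at $\Sigma_\mu$, while this one does not, by Lemma
\ref{normlem}. This contradicts the claim.
\end{proof}

In the next two subsections we will use a familiar property of modules
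over a commutative ring:

\medskip
\noin
$(*)$ {\em A surjection from a module with $r$ generators onto a free
module of rank $r$ is an isomorphism.}

\subsection{The basis theorem and the stable ring}
\label{stable}

Given $q\geq 0$, let $V_q$ be the $\Z[t]$-span in $C^{(k)}[t]$ of the
monomials $c_\nu$ with $|\nu|\leq q$. By Lemma \ref{strlem}, it is
generated by the $c_\la$ with $\la$ $k$-strict and $|\la|\leq q$. Take
$n\geq k+q$, so that all these $\la$ lie in $\cP(k,n)$. For reasons of
degree, $\wt{\pi}_n$ maps $V_q$ into the free module on the classes
$[X_\la]^{T_n}$ with $|\la|\leq q$. This map is onto by Proposition
\ref{giam}, and hence bijective by $(*)$. So the $\Ti_\la$ with
$|\la|\leq q$ are a basis of $V_q$. Letting $q$ grow, we see that the
$\Ti_\la$ are a basis of $C^{(k)}[t]$.

The map $H_{n+1}\to H_n$ of the inverse system is the pullback along
the embedding $\Sigma\mapsto\Sigma\oplus\C v_{n+1}$, where $T_n$ acts
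trivially on the new basis vectors $v_{-n}$ and $v_{n+1}$. It sends
$t_{n+1}$ to zero and the Chern classes of $E-E'-F_{n+1}$ to those of
$E-E'-F_n$. The $\pi_n$ are therefore compatible, and define a
homomorphism $\pi$ of graded $\Z[t]$-algebras from $C^{(k)}[t]$ to the
inverse limit, with $\pi(\Ti_\la)=\sigma_\la$. The $\sigma_\la$ are
linearly independent over $\Z[t]$, by (ii) for large $n$. Thus $\pi$
is an isomorphism onto $\IH_T(\IG_k)$, which proves part (a) of
Theorem \ref{mainthm}.

We remark that, by (ii) again, any element of degree $q$ in the full
inverse limit is a unique linear combination of the $\sigma_\la$ with
$|\la|\leq q$, with coefficients in the graded ring
$\varprojlim\Z[t_1,\ldots,t_n]$. After extending scalars to that ring,
$\pi$ becomes an isomorphism onto the full limit.

\subsection{The presentation}
\label{pres}

Let $M$ be the quotient of $C^{(k)}[t]$ by the polynomials
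(\ref{rels}). These are indexed by $k$-strict partitions outside
$\cP(k,n)$ (the second family is empty if $k=0$), so $\wt{\pi}_n$
induces a surjection $M\to\wt{H}_n$. Part (c) of Theorem \ref{mainthm}
will follow once we show that it is an isomorphism. By $(*)$, it is
enough to generate $M$ over $\Z[t]$ by $2^m\binom{n}{k}$ elements. As
in \cite{TW}, we may set $t=0$ for this purpose: homogeneous elements
which span $\ov{M}:=M/(t_1,t_2,\ldots)M$ over $\Z$ will generate $M$,
by induction on the degree.

Define two power series over $\ov{M}$ by
\[
d(z)=\sum_pd_pz^p:=\frac{1}{c(-z)}\qquad\text{and}\qquad
g(z^2)=\sum_ig_iz^{2i}:=c(z)c(-z).
\]
We have $\Ti_p(c\,|\,0)=c_p$. For $k\geq 1$ the set $\cC(1^p)$ is
empty, so $\Ti_{(1^p)}(c\,|\,0)=\det(c_{1+j-i})_{1\leq i,j\leq p}=d_p$,
by the Jacobi--Trudi identity \cite[I.3]{M}. The relations
(\ref{relations}) and (\ref{rels}) now read
\[
g_i=0\ \ (i>k),\qquad c_p=0\ \ (p>n+k),\qquad d_p=0\ \ (m<p\leq n+k).
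\]
As observed in the proof of \cite[Thm.\ 1.2]{BKT1}, the last range can
be extended by means of the identity $g(z^2)d(z)=c(z)$. For $p>n+k$ it
gives $d_p=-\sum_{i=1}^kg_id_{p-2i}$, where each index $p-2i$ exceeds
$m$. By induction, $d_p=0$ for all $p>m$.

Let $K$ be the subring of $\ov{M}$ generated by the $g_i$. Then
\begin{equation}
\label{dd}
d(z)d(-z)=1/g(z^2)
\end{equation}
has its coefficients in $K$. The ring $\ov{M}$ is generated by
$d_1,\ldots,d_m$, because $c(z)=1/d(-z)$. Lemma \ref{strlem} with
$\kappa=0$ shows that $\ov{M}$ is spanned over $K$ by the $2^m$
squarefree monomials in $d_1,\ldots,d_m$.

Finally, map the ring of symmetric functions onto $K$ by sending the
complete symmetric function $h_i$ to $g_i$. This kills $h_i$ for
$i>k$. It also kills the elementary symmetric functions of degree
greater than $m$, since $1/g$ is a polynomial of degree at most $m$ by
(\ref{dd}). If $\nu$ has more than $k$ columns or more than $m$ rows,
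then the first row of one of the two Jacobi--Trudi determinants for
the Schur function $s_\nu$ maps to zero. Hence $K$ is spanned over
$\Z$ by the images of the remaining $\binom{m+k}{k}=\binom{n}{k}$
Schur functions. We have found $2^m\binom{n}{k}$ homogeneous elements
which span $\ov{M}$, and Theorem \ref{mainthm} is proved. \qed

\end{document}
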